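# On the Capacity of the Gaussian Interference Channel with Feedback and Correlated Noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coding schemes are presented for the $K$-user Gaussian interference channel in which each transmitter observes the past outputs of its own receiver, and the $K$ noises are generated by $r<K$ independent sources. In both schemes a short data phase is followed by update information, with which the receivers remove the noise of that phase. For $r=1$ the first scheme achieves the capacity region at every power: each receiver obtains the full mutual information between all $K$ inputs and its output. This holds under an explicit condition on the gains, and for two users all remaining gains are treated as well. For $r\le\sqrt K$ and almost all channel parameters, the second scheme achieves the optimal prelog $K$, which is twice the prelog without feedback. For larger $r$ it achieves a prelog of at least $K-r$.

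## I. Introduction

We study a Gaussian interference channel (IC) with $K$ transmitter-receiver pairs and *local feedback*: Transmitter $k$ learns the past outputs of Receiver $k$ and nothing else. The noises at the receivers may be correlated, as happens when they come from a few external interferers. Without feedback this correlation is irrelevant, since the capacity region depends only on the marginal channels. Our subject is the feedback capacity region when the noise covariance matrix has rank $r<K$.

Without feedback, the prelog of the sum capacity is at most $K/2$ [1]. Interference alignment achieves this value for almost all gains [2], [3]. If the noises are independent, the bound $K/2$ survives feedback, relays and noisy cooperation [4]. For independent noises, feedback schemes were given in [5]–[8], and the two-user capacity region is known to within two bits [6].

Correlated noises behave differently. Gastpar, Lapidoth, Steinberg and Wigger [9] proved that for two users with perfectly correlated or anticorrelated noises, local feedback raises the prelog from 1 to 2 for most gains. Related gains for the broadcast channel appear in [9], [10]. To our knowledge, [9] is the strongest earlier result for the IC. It leaves open the capacity region at finite power, even for two users. It also leaves open the prelog for $K\ge3$, where more than one noise source can be present.

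In this paper we determine the capacity region for $r=1$, for any number of users and at any power, under a distinctness condition on the gains. For two users we need no condition. We further show that the prelog equals $K$ for almost all channels with $r\le\sqrt K$. For $r>\sqrt K$ we obtain a lower bound only.

The starting point is the strategy of Shayevitz and Wigger [11], which grew out of an example by Dueck [12]. Data is first sent at rates the receivers cannot decode. Feedback then reveals what the receivers are missing, and later transmissions supply it in a form that serves several receivers at once. The obstacle in an IC is that no transmitter knows all messages or all outputs, so none can compute such an update centrally.

We overcome this in two ways. For $r=1$, we arrange that all receivers are missing *the same* number, which every transmitter then learns from its own feedback. The transmitters send it coherently, and block-Markov coding with backward decoding adapts this common transmission to the different receivers. For $r>1$, each transmitter sends its own part of the update. The parts are designed so that the channel combines them, at each receiver, into the update that this receiver needs.

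Several tools come from earlier work. The linear noise cancellation in Section V-A is a variant of that in [9]. Section IV is real interference alignment [3], used to decode sums in the spirit of [13], [14]. Replacing monomials in one gain matrix by monomials in another is the idea behind aligned network diagonalization [15]. The threshold $\sqrt K$ comes from lowering the rank of a generic matrix by changing its diagonal, a problem studied in [16].

Section II collects two number-theoretic lemmas, and Section III defines the channel. Section IV reviews real interference alignment. Section V develops the data phase of our schemes. Section VI states the main results and describes the schemes, and Section VII gives examples. Most of the analysis is in the appendices.

## II. Preliminaries

### A. Notations

We write $[n]=\{1,\dots,n\}$ and $\mathbb Z_Q=\{0,\dots,Q-1\}$. Logarithms are to base 2. For a real $x$, $\|x\|$ is its distance to the nearest integer, and $x\equiv y$ means that $x-y$ is an integer. The largest absolute entry of a vector $v$ is $|v|_\infty$. "Almost every" refers to Lebesgue measure.

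A point $x\in\mathbb R^p$ is called *regular* if for every $L\geq 1$ there is a $\kappa>0$ such that
$$|F(x)|\ge \kappa\, q^{-(L+1)^p}$$
for all $q\ge1$ and all nonzero integer polynomials $F$ of degree at most $L$ in each variable whose coefficients are at most $q$ in absolute value.

### B. Basic Lemmas

**Lemma 1.** *Almost every $x\in\mathbb R^p$ is regular.*

*Proof.* Kleinbock and Margulis [17] proved the following. Let $f_1,\dots,f_s$ be polynomials such that $1,f_1,\dots,f_s$ are linearly independent over $\mathbb R$. Then for almost every $x$ and every $\epsilon>0$, only finitely many nonzero $v\in\mathbb Z^s$ satisfy $\|\sum_i v_if_i(x)\|\le|v|_\infty^{-s-\epsilon}$.

Apply this with $\epsilon=1$ to the $s=(L+1)^p-1$ nonconstant monomials. Discard also the null set on which some nonzero integer polynomial vanishes. The finitely many exceptional $v$ are then absorbed into $\kappa$. ∎

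The next lemma is a quantitative form of Kronecker's approximation theorem.

**Lemma 2.** *Let $\omega\in\mathbb R^p$ and $0<\epsilon<1$, and suppose that*
$$\delta=\min\{|v\cdot\omega| : v\in\mathbb Z^p,\ 0<|v|_\infty\le (p+1)/\epsilon\}>0 .$$
*Then for every $\theta\in\mathbb R^p$ there is a real $s$ with $|s|\le(p+1)/\delta$ and $\|s\omega_i-\theta_i\|\le\epsilon$ for all $i\in[p]$.*

*Proof.* Put $\rho=(p+1)/\epsilon$, and choose $\tau>0$ with $1/\tau\ge\delta+\rho\sum_i|\omega_i|$. Consider the lattice of the points
$$\big(\delta\tau u_0,\ \rho(\tau u_0\omega-u)\big),\qquad (u_0,u)\in\mathbb Z\times\mathbb Z^p .$$
Its dual consists of the points $\big((v_0/\tau-v\cdot\omega)/\delta,\ v/\rho\big)$ with $(v_0,v)\in\mathbb Z\times\mathbb Z^p$. Every nonzero dual point has length at least 1. This is clear if $|v|_\infty>\rho$. Otherwise the first coordinate has absolute value at least 1, by the definition of $\delta$ if $v_0=0$ and by the choice of $\tau$ if $v_0\ne0$.

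By Banaszczyk's transference theorem [18], the covering radius of a lattice times the length of a shortest nonzero dual vector is at most the dimension. So some lattice point lies within distance $p+1$ of $(0,\rho\theta)$. Take $s=\tau u_0$. ∎

## III. Channel Model

Let $K\ge2$. At time $t$, Receiver $k\in[K]$ observes
$$Y_{k,t}=\sum_{j=1}^K h_{kj}X_{j,t}+Z_{k,t},\qquad (Z_{1,t},\dots,Z_{K,t})^{\mathsf T}=A\xi_t .$$
The vectors $\xi_t\in\mathbb R^r$ are i.i.d. standard Gaussian. The real matrices $H=(h_{kj})$ and $A\in\mathbb R^{K\times r}$ are fixed and known to all terminals. The matrix $A$ has rank $r$, and every noise variance $\sigma_k^2=\mathsf E Z_{k,t}^2$ is positive. We denote the $k$-th row of $H$ by $h_k^{\mathsf T}$.

The messages $M_1,\dots,M_K$ are uniform, of rates $R_1,\dots,R_K$, and independent of each other and of the noise. In a code of length $n$, the input $X_{k,t}$ is a function of $(M_k,Y_k^{t-1})$, subject to $\sum_t\mathsf E X_{k,t}^2\le nP$. Unequal powers can be absorbed into $H$. Receiver $k$ estimates $M_k$ from $Y_k^n$.

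The *capacity region* $\mathcal C(P)$ is the closure of the set of rate tuples for which the error probability can be made to vanish as $n\to\infty$. With $C_\Sigma(P)$ denoting the largest sum rate in $\mathcal C(P)$, the *prelog* is
$$\gamma=\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.$$

For a positive semidefinite $K\times K$ matrix $\Gamma$, define
$$I_k(\Gamma)=\frac12\log\Big(1+\frac{h_k^{\mathsf T}\Gamma h_k}{\sigma_k^2}\Big).$$
Call $\Gamma$ *admissible* if $\Gamma_{jj}\le P$ for all $j$. Let $\mathcal R(P)$ be the set of nonnegative tuples that satisfy
$$R_k\le I_k(\Gamma),\qquad k\in[K],$$
for some admissible $\Gamma$.

**Proposition 1.** $\mathcal C(P)\subseteq\mathcal R(P)$. *In particular, $C_\Sigma(P)\le\frac K2\log(1+P)+O(1)$.*

This cut-set bound is proved in Appendix A.

When $r=1$ we write $Z_{k,t}=a_k\xi_t$. Dividing $Y_{k,t}$ by $a_k$ changes neither $\mathcal C(P)$ nor $\mathcal R(P)$. We call the resulting channel, in which every $a_k=1$, *normalized*.

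## IV. Real Interference Alignment without Feedback

We recall the signaling of [3] in the form needed in Section VI-C.

### A. Setup

Fix $m\le K$ and positive integers $L$ and $q$. Put
$$d=mK,\qquad D=(L+2)^d .$$
Multi-indices $\beta\in\mathbb Z^d$ have one coordinate for each pair $(k,j)\in[m]\times[K]$, and $e_{kj}$ is the corresponding unit vector. Let $h\in\mathbb R^d$ list the entries of the first $m$ rows of $H$, and write $h^\beta=\prod h_{kj}^{\beta_{kj}}$.

Transmitter $j\in[K]$ holds digits $x_j[\beta]\in\mathbb Z_q$ for $\beta\in\{0,\dots,L\}^d$. We set $x_j[\beta]=0$ for all other $\beta$. Receiver $k\in[m]$ wants the integer sums
$$y_k[\beta]=\sum_{j=1}^K x_j[\beta-e_{kj}]. \tag{1}$$

### B. Scheme

In a single channel use, Transmitter $j$ sends
$$X_j=\rho\sum_\beta x_j[\beta]h^\beta,\qquad \rho=\frac{\sqrt P}{q\sum_{\beta\in\{0,\dots,L\}^d}|h^\beta|}.$$
Thus $|X_j|\le\sqrt P$. Receiver $k$ finds the array $y$ with indices in $\{0,\dots,L+1\}^d$ and entries in $\mathbb Z_{Kq}$ for which $\rho\sum_\beta y[\beta]h^\beta$ is closest to its output.

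**Proposition 2.** *If $h$ is regular, there is a $\kappa>0$, independent of $P$ and $q$, such that Receiver $k\in[m]$ recovers all the sums (1) whenever its noise is smaller in absolute value than $\kappa\sqrt P\,q^{-D-1}$.*

*Proof.* The noiseless output is $\rho\sum_\beta y_k[\beta]h^\beta$. By regularity, the points belonging to two different arrays are at least a constant times $\rho(Kq)^{-D}$ apart. ∎

## V. Aligning the Noises

A singular noise leaves some linear combinations of the $K$ outputs noise-free. No receiver can form these combinations alone. Nevertheless, the transmitters can store an unlimited amount of data in them within a few channel uses.

### A. One Noise Source

**Proposition 3.** *Consider a normalized channel with $r=1$ in which $h_{1j},\dots,h_{Kj}$ are distinct. Let Transmitter $j$ know a vector $v\in[0,1]^K$. After $K-1$ channel uses in which only this transmitter is active, every Receiver $k$ can compute $v_k+\zeta$, where the random variable $\zeta$ is the same for all $k$. The expected energy is bounded by a constant depending only on $H$.*

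*Proof.* Let $\phi(x)=\sum_{i=0}^{K-1}\phi_ix^i$ be the polynomial with $\phi(h_{kj})=v_k$ for all $k$. Its coefficients are bounded in terms of $H$. Since the others are silent, Transmitter $j$ learns each $\xi_t$ from its feedback. With $\xi_0=0$, it sends
$$X_{j,t}=\phi_{K-t}-\xi_{t-1},\qquad t\in[K-1].$$
Receiver $k$ forms the following sum, in which the noise terms telescope:
$$\sum_{t=1}^{K-1}h_{kj}^{K-1-t}\,Y_{k,t}=\phi(h_{kj})-\phi_0+\xi_{K-1}.$$
Take $\zeta=\xi_{K-1}-\phi_0$. ∎

### B. Several Noise Sources

Let $r<K$, and assume that the first $r$ rows of $A$ are linearly independent. Then there are real numbers $\hat c_{lj}$ with
$$Z_{r+l}=\sum_{j=1}^r\hat c_{lj}Z_j,\qquad l\in[K-r].$$

Fix $m\le K$. Let $\mathcal P$ be the ring of polynomials with rational coefficients in the variables
$$c_{lj},\quad g_{kl},\quad \lambda_k,\quad z\qquad (l\in[K-r],\ j\in[r],\ k\in[m]).$$
Choose real values $\hat g_{kl},\hat\lambda_k,\hat z$ as design parameters. For $F\in\mathcal P$, let $\hat F$ be the value of $F$ at $(\hat c,\hat g,\hat\lambda,\hat z)$. For $l\in[K-r]$ and $j\in[K]$, define
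$$\pi_{lj}=\begin{cases}-c_{lj},& j\le r,\\ 1,& j=r+l,\\ 0,&\text{otherwise.}\end{cases}$$
Then
$$\sum_{j=1}^K\hat\pi_{lj}Z_j=0. \tag{2}$$

Suppose that Transmitter $j$ has encoded its data as a $\mathbb Q$-linear map $\theta_j:\mathcal P\to\mathbb R$. After one channel use, feedback allows it to compute
$$U_j(F)=N\hat F\,Y_j-\theta_j(F),\qquad F\in\mathcal P, \tag{3}$$
where $N$ is a large design constant. The next result says that, modulo 1, these quantities can be made to satisfy the relations (2) of pure noise, whatever the data.

**Proposition 4.** *Let the point $(H,\hat c,\hat g,\hat\lambda,\hat z)$ be regular, and let $\mathcal F\subset\mathcal P$ be a finite set of integer polynomials. There is a constant $\nu$ such that for every $\epsilon\in(0,1)$ some $N=O(\epsilon^{-\nu})$ has the following property. Each Transmitter $j$ can choose an input $X_j\in[-1,1]$, as a function of $\theta_j$ alone, so that*
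$$\Big\|\sum_{j=1}^K U_j(\pi_{lj}F)\Big\|\le\epsilon \tag{4}$$
*for all $l\in[K-r]$, all $F\in\mathcal F$, and all realizations of $\xi$. The number $N$ does not depend on $\theta_1,\dots,\theta_K$.*

The proof is in Appendix B.

### C. A Virtual Gain Matrix

Define the polynomials
$$\eta_{kj}=\lambda_k\mathbf 1\{j=k\}+\sum_{l=1}^{K-r}g_{kl}\pi_{lj},\qquad k\in[m],\ j\in[K]. \tag{5}$$
By (2), $\sum_j\hat\eta_{kj}Z_j=\hat\lambda_kZ_k$. So if each transmitter sent its own noise over a channel with gains $\hat\eta_{kj}$, each of the first $m$ receivers would get its own noise back without interference. We will use the sums (1) to imitate these gains on the true channel. The imitation loses no prelog because the $\eta_{kj}$ obey no polynomial relation.

**Proposition 5.** *If*
$$m(r-1)\le r(K-r), \tag{6}$$
*then the $mK$ polynomials $\eta_{kj}$ are algebraically independent over $\mathbb Q$.*

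The proof is in Appendix C.

## VI. Main Results

### A. Capacity Region and Prelog

**Theorem 1.** *Let $r=1$. Suppose that for every $j\in[K]$ the numbers $h_{1j}/a_1,\dots,h_{Kj}/a_K$ are distinct. Then for every $P>0$,*
$$\mathcal C(P)=\mathcal R(P).$$

**Theorem 2.** *Let $1\le r<K$, and let $m\in[K]$ satisfy (6). For almost every $(H,A)$, any $m$ users can simultaneously achieve rates $(1-o(1))\frac12\log P$ as $P\to\infty$. In particular, for almost every $(H,A)$,*
$$\gamma=K\qquad\text{if } r\le\sqrt K,$$
*and*
$$\gamma\ge\Big\lfloor\frac{r(K-r)}{r-1}\Big\rfloor\ge K-r\qquad\text{if } r>\sqrt K .$$

The converses follow from Proposition 1. The schemes are given in Sections VI-B and VI-C. The second scheme tolerates small perturbations of the model.

**Corollary 1.** *In the setting of Theorem 2, add independent Gaussian noises of variance $P^{-\alpha}$ to all outputs and to all feedback links. For almost every $(H,A)$ and every $\epsilon>0$, the prelog is at least $m-\epsilon$ for all sufficiently large $\alpha$.*

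**Remark 1.** If all gains are nonnegative, the matrix $\Gamma$ with all entries $P$ maximizes every $I_k(\Gamma)$. The region in Theorem 1 is then the box
$$R_k\le\frac12\log\Big(1+\frac{P}{\sigma_k^2}\Big(\sum_{j}h_{kj}\Big)^2\Big),\qquad k\in[K].$$
Each user achieves the rate it would have if all $K$ transmitters knew its message and served it alone.

**Remark 2.** Without feedback the prelog is $K/2$ for almost every $H$ [1], [3]. Local feedback thus exactly doubles it when $r\le\sqrt K$, and strictly increases it whenever $r\le K/2$.

**Remark 3.** We do not determine the prelog for $\sqrt K<r<K$. Condition (6) says that the number of variables $c_{lj},g_{kl},\lambda_k$ is at least $mK$. It is therefore necessary for the conclusion of Proposition 5, and serving more users would require a different construction.

### B. Scheme for Theorem 1

We work with the normalized channel. There are $B$ blocks, each consisting of a data phase of length $K(K-1)$ and an update phase of length $n$, followed by a closing block. The update phase of block $b$ carries one index $J_b$, common to all receivers. Its rate may exceed what Receiver $k$ can decode. The missing bits are delivered to that receiver with its data in block $b+1$.

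Fix an admissible $\Gamma$ and a power $P'$ with $\max_j\Gamma_{jj}<P'<P$. Fix rates such that, for each $k$, either $0<R_k<I_k(\Gamma)$ or $R_k=0$. Receivers with $R_k=0$ do not decode.

*1) Code Construction:* Let $\ell_k=\lfloor nR_k\rfloor$, $\ell=\max_k\ell_k$ and $Q=2^\ell$. Identify $\mathbb Z_Q$ with the strings of $\ell$ bits, and let $\mathrm{bin}_k(J)$ be the first $\ell-\ell_k$ bits of $J$. Split $M_k$ into $B$ parts $M_{k,b}$ of $\ell_k$ bits each. For each $J\in\mathbb Z_Q$, independently draw a codeword $\mathbf x^n(J)$ of $n$ i.i.d. $\mathcal N(0,\Gamma)$ vectors.

*2) Encoding:* Set $J_0=0$. In block $b\in[B]$, Transmitter $k$ forms
$$w_{k,b}=\big(M_{k,b},\ \mathrm{bin}_k(J_{b-1})\big)\in\mathbb Z_Q .$$
The transmitters apply Proposition 3 one after the other. Transmitter $j$ uses the vector whose $j$-th entry is $w_{j,b}/Q$ and whose other entries are zero. Adding the $K$ results, Receiver $k$ obtains
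$$S_{k,b}=w_{k,b}/Q+\zeta_b, \tag{7}$$
where $\zeta_b$ does not depend on $k$.

Transmitter $k$ computes $S_{k,b}$ from its feedback. Since it knows $w_{k,b}$, it learns $\zeta_b$. Hence all transmitters know
$$J_b=\lfloor Q\zeta_b\rfloor \bmod Q .$$
In the update phase, Transmitter $k$ sends the $k$-th component of $\mathbf x^n(J_b)$. It stays silent if the energy of this component exceeds $nP'$.

In the closing block, the transmitters jointly send $J_B$ as a common message, using $\mu n$ channel uses for a sufficiently large constant $\mu$.

*3) Decoding at Receiver $k$:* The receiver decodes $J_B$ from the closing block, and then treats the blocks $b=B,\dots,1$ in this order. At block $b$ it knows $\mathrm{bin}_k(J_b)$. Among the $2^{\ell_k}$ indices in this bin, it finds $J_b$ by joint typicality with its outputs of the update phase. By (7),
$$w_{k,b}=\big(\lfloor QS_{k,b}\rfloor-J_b\big)\bmod Q. \tag{8}$$
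This gives it $M_{k,b}$ and $\mathrm{bin}_k(J_{b-1})$.

*4) Analysis:* The error probability and the power are analyzed in Appendix D.

### C. Scheme for Theorem 2

Relabel the users so that those to be served are $1,\dots,m$. All $K$ transmitters take part. A block consists of one data slot, numbered 0, followed by $T$ update slots. The parameters are positive integers $L$, $T$ and $Q$. We put $q=8KQ$ and use the notation of Sections IV and V.

*1) Code Construction:* For $t\in[T]$ and $\beta\in\{0,\dots,L\}^d$, let
$$F_{t,\beta}=z^t\prod_{k\in[m],\,j\in[K]}\eta_{kj}^{\,L-\beta_{kj}} .$$
These are integer polynomials, and
$$F_{t,\beta-e_{kj}}=\eta_{kj}F_{t,\beta}\qquad\text{for }\beta\in[L]^d. \tag{9}$$

In each block, user $k\in[m]$ has $TL^d$ data symbols $w_k[t,\beta]\in\mathbb Z_Q$, indexed by $t\in[T]$ and $\beta\in[L]^d$. The $\eta_{kj}$ do not involve $z$. So, by Proposition 5, the polynomials $\lambda_kF_{t,\beta}$ are linearly independent over $\mathbb Q$ for each fixed $k$. For every value of the data of user $k$ we can therefore fix a $\mathbb Q$-linear map $\theta_k:\mathcal P\to\mathbb R$ with
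$$\theta_k(\lambda_kF_{t,\beta})=w_k[t,\beta]/Q. \tag{10}$$
For $k>m$ we take $\theta_k=0$. Let $N$ be given by Proposition 4 with $\epsilon=1/q$, where $\mathcal F$ is the set of all products $g_{kl}F_{t,\beta}$.

*2) Encoding:* In slot 0, each transmitter sends the input given by Proposition 4. From its feedback $Y_{j,0}$, Transmitter $j$ then forms $U_j$ as in (3). In slot $t\in[T]$ it uses the scheme of Section IV with the digits
$$x_j[\beta]=\lfloor q\,U_j(F_{t,\beta})\rfloor \bmod q .$$

*3) Decoding at Receiver $k\in[m]$:* From slot $t$ the receiver decodes the sums $y_k[\beta]$. For each $\beta\in[L]^d$ it computes
$$N\hat\lambda_k\hat F_{t,\beta}\,Y_{k,0}-\frac{y_k[\beta]}{q}\pmod 1, \tag{11}$$
and rounds the result, modulo 1, to the nearest multiple of $1/Q$. This is its estimate of $w_k[t,\beta]/Q$. An outer code across blocks corrects the remaining errors.

*4) Analysis:* Appendix E completes the proofs of Theorem 2 and Corollary 1.

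## VII. Examples

### A. Two Users with Fully Correlated Noises

Consider first the symmetric channel
$$Y_1=X_1+sX_2+\xi,\qquad Y_2=sX_1+X_2-\xi,\qquad s>0,$$
whose prelog is 2 by [9]. By Theorem 1 and Remark 1, its capacity region at every power is the square
$$R_1,R_2\le\tfrac12\log\big(1+(1+s)^2P\big).$$
Stronger interference thus helps both users.

For two users we can also treat all gains excluded from Theorem 1. Normalize the channel. If both columns of $H$ have equal entries, then $Y_1=Y_2$. The channel is then a Gaussian multiple-access channel with feedback, whose capacity region was found by Ozarow [19]. Up to exchanging the users, one case remains. Put
$$\Gamma_{1|2}=\min_{u\in\mathbb R}\,(\Gamma_{11}-2u\Gamma_{12}+u^2\Gamma_{22}).$$

**Theorem 3.** *Consider a normalized channel with $K=2$, $r=1$, $h_{11}=h_{21}$ and $h_{12}\ne h_{22}$. Then $\mathcal C(P)$ consists of the nonnegative pairs that, for some admissible $\Gamma$, satisfy*
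$$R_1\le I_1(\Gamma),\qquad R_1\le\tfrac12\log\big(1+h_{11}^2\Gamma_{1|2}\big),\qquad R_1+R_2\le I_2(\Gamma).$$

*Proof.* For the converse, define $\Gamma$ as in Appendix A, which gives the first bound. We have $Y_{1,t}=Y_{2,t}+(h_{12}-h_{22})X_{2,t}$, and $X_{2,t}$ is a function of $(M_2,Y_2^{t-1})$. So $(M_2,Y_2^n)$ determines $Y_1^n$. By Fano's inequality, with $\mathsf h$ denoting differential entropy,
$$nR_1-o(n)\le I(M_1;Y_2^n|M_2)\le\sum_t\big[\mathsf h(Y_{2,t}|X_{2,t})-\mathsf h(\xi_t)\big].$$
For every real $u$, the $t$-th term is at most $\frac12\log\big(1+h_{11}^2\mathsf E(X_{1,t}-uX_{2,t})^2\big)$. Concavity and minimization over $u$ give the second bound. Adding $nR_2-o(n)\le I(M_2;Y_2^n)$ to the first inequality of the display gives
$$n(R_1+R_2)-o(n)\le I(M_1,M_2;Y_2^n)\le nI_2(\Gamma).$$

For achievability we modify Section VI-B so that Transmitter 2 runs the data phase for both users. Draw a superposition codebook $x_2^n(J)$, $x_1^n(J,M)$ according to $\mathcal N(0,\Gamma)$, where $M$ has $\ell_1$ bits. In the update phase of block $b$, the transmitters send $x_1^n(J_b,M_{1,b})$ and $x_2^n(J_b)$. Transmitter 2 knows $J_b$, and decodes $M_{1,b}$ from its feedback. This succeeds with high probability if $R_1<I(X_1;Y_2|X_2)$, which is the second bound.

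Keep $w_{2,b}$ as before, and put $w_{1,b}=(M_{1,b-1},\mathrm{bin}_1(J_{b-1}))$ with $M_{1,0}=0$. Transmitter 2 knows both symbols and applies Proposition 3 with $v=(w_{1,b},w_{2,b})/Q$. Then (7) holds, and both transmitters learn $J_b$. The closing block carries $(J_B,M_{1,B})$.

When backward decoding reaches block $b$, Receiver 1 knows $M_{1,b}$ and $\mathrm{bin}_1(J_b)$. It finds $J_b$ if $R_1<I_1(\Gamma)$. Receiver 2 knows $\mathrm{bin}_2(J_b)$ and searches over $2^{\ell_1+\ell_2}$ pairs $(J,M)$. It finds $J_b$ if $R_1+R_2<I_2(\Gamma)$. Both receivers then use (8). The rest of the analysis is as in Appendix D. ∎

### B. Networks with Two or Three Noise Sources

The table compares the prelog without feedback with the prelog given by Theorem 2, for almost all parameters.

| Users $K$ | Noise rank $r$ | No feedback | Local feedback |
|---|---|---|---|
| 3 | 2 | $3/2$ | at least 2 |
| 4 | 2 | 2 | 4 |
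| 7 | 3 | $7/2$ | at least 6 |
| 9 | 3 | $9/2$ | 9 |

In these channels no two noises are fully correlated, so the two-user result of [9] applies to no pair of users.

## Appendix A: Proof of Proposition 1

For a code of length $n$, let $\Gamma=\frac1n\sum_t\mathsf E[\mathbf X_t\mathbf X_t^{\mathsf T}]$, where $\mathbf X_t$ is the vector of inputs at time $t$. This matrix is admissible. The messages and $\xi^{t-1}$ determine $\mathbf X_t$ and all past outputs, and they are independent of $Z_{k,t}$. Hence, by Fano's inequality,
$$nR_k-o(n)\le I(M_1,\dots,M_K;Y_k^n)\le\sum_t\big[\mathsf h(Y_{k,t})-\mathsf h(Z_{k,t})\big]\le nI_k(\Gamma).$$
The last step uses the Gaussian entropy bound and the concavity of the logarithm. The set of admissible matrices is compact, so we can pass to a convergent subsequence. For the same reason, $\mathcal R(P)$ is closed. ∎

## Appendix B: Proof of Proposition 4

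Put $b_{li}=\sum_j\hat\pi_{lj}h_{ji}$. By (2) and (3), the noise cancels, and
$$\sum_{j=1}^KU_j(\pi_{lj}F)=\sum_{i=1}^K\Big(N\hat F\,b_{li}X_i-\theta_i(\pi_{li}F)\Big). \tag{12}$$
The $i$-th term on the right is controlled by Transmitter $i$ alone.

Let $\mathcal M$ be the set of monomials occurring in members of $\mathcal F$. Let $s_0\ge1$ bound the sum of the absolute coefficients of each member of $\mathcal F$. Fix $i$, and consider the vector
$$\omega=(\hat f\,b_{li})_{l\in[K-r],\,f\in\mathcal M}.$$
For a nonzero integer vector $v$, put $F_l=\sum_{f}v_{l,f}f$. Then $v\cdot\omega$ is the value at our regular point of the polynomial
$$\sum_l F_l\cdot\Big(h_{r+l,i}-\sum_{j\le r}c_{lj}h_{ji}\Big),$$
in which the entries of $H$ are also regarded as variables. This polynomial is nonzero, because the coefficient of $h_{r+l,i}$ is $F_l$. Its degree is bounded in terms of $\mathcal F$, and its coefficients are at most $K|v|_\infty$ in absolute value. Regularity gives $|v\cdot\omega|\ge\kappa|v|_\infty^{-\nu}$, with constants $\kappa>0$ and $\nu$ that can be taken independent of $i$.

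Apply Lemma 2 with accuracy $\epsilon/(Ks_0)$ and targets $\theta_i(\pi_{li}f)$. It gives an $N=O(\epsilon^{-\nu})$, independent of $i$ and of the targets, and an $X_i\in[-1,1]$ such that
$$\big\|N\hat f\,b_{li}X_i-\theta_i(\pi_{li}f)\big\|\le\frac{\epsilon}{Ks_0}$$
for all $l$ and all $f\in\mathcal M$. Every $F\in\mathcal F$ is an integer combination of these monomials. So each of the $K$ terms in (12) is within $\epsilon/K$ of an integer, which proves (4). ∎

## Appendix C: Proof of Proposition 5

Treat the variables as real numbers, and write
$$G=(g_{kl}),\qquad \Pi=(\pi_{lj})=[\,-c\ \ I_{K-r}\,],\qquad C=\begin{bmatrix}I_r\\ c\end{bmatrix}.$$
The kernel of $\Pi$ is the column space of $C$. The polynomials (5) define the map
$$(G,c,\lambda)\mapsto G\Pi+[\,\mathrm{diag}(\lambda)\ \ 0\,]\in\mathbb R^{m\times K}.$$
It suffices to find a point at which its differential is onto. The image then contains an open set, and no nonzero polynomial vanishes on an open set.

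Let $s=\max\{0,m-K+r\}$. Condition (6) gives $sr\le m$. Choose $c$ so that the $k$-th row of $C$ is the unit vector whose index is congruent to $k$ modulo $r$. Let $V\in\mathbb R^{m\times s}$ have as its $k$-th row the unit vector of index $\lceil k/r\rceil$ if $k\le sr$, and zero otherwise. It has rank $s$. Since $m-s\le K-r$, we can choose $G$ so that its columns span the orthogonal complement of the column space of $V$. The value of $\lambda$ is arbitrary.

Let $W\in\mathbb R^{m\times K}$ be orthogonal to the range of the differential at this point.

- Varying $G$ gives $W\Pi^{\mathsf T}=0$. Thus $W=W_1C^{\mathsf T}$, where $W_1$ consists of the first $r$ columns of $W$.
- Varying $c$ gives $G^{\mathsf T}W_1=0$. Thus $W_1=VE$ for some $E\in\mathbb R^{s\times r}$. If $s=0$, this means $W_1=0$.
- Varying $\lambda$ gives $W_{kk}=0$ for all $k\in[m]$.

As $k$ runs through $[sr]$, the entry $W_{kk}=(VEC^{\mathsf T})_{kk}$ runs through all entries of $E$. Hence $E=0$ and $W=0$, so the differential is onto. ∎

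## Appendix D: Analysis of the Scheme for Theorem 1

Consider first the closing block. Every receiver with $R_k>0$ has $h_k\ne0$. So there is a vector $v\in[-1,1]^K$ with $h_k^{\mathsf T}v\ne0$ for all these receivers. The transmitters send $v$ times a codeword from a scalar Gaussian codebook of power at most $P'$. This conveys a common message at a positive rate. For a sufficiently large constant $\mu$, independent of $n$ and $B$, these receivers decode $J_B$ with vanishing error probability.

The indices $J_1,\dots,J_B$ are functions of the messages and of the noise in the data phases. They are therefore independent of the codebook and of the noise in the update phases. Given the correct bin, Receiver $k$ must select one of $2^{\ell_k}\le2^{nR_k}$ independently drawn Gaussian codewords, sent over a channel with mutual information $I_k(\Gamma)>R_k$. By the random coding theorem for the Gaussian channel, its error probability tends to zero. By the law of large numbers, so does the probability that a transmitter stays silent.

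Step (8) is exact. A union bound over the blocks and receivers shows that the error probability, averaged over the codebook, tends to zero for fixed $B$. Hence it also does so for some sequence of deterministic codebooks.

For every codebook, each transmitter uses power at most $P'<P$ in the update phases and in the closing block. Its expected energy in each data phase is bounded independently of $n$. So the power constraint holds for large $n$.

The rate of user $k$ is
$$\frac{B\ell_k}{B\big(n+K(K-1)\big)+\mu n},$$
which tends to $R_k$ as $n\to\infty$ and then $B\to\infty$. Every admissible $\Gamma$ is the limit of the matrices $(1-\epsilon)\Gamma$, whose diagonal entries are below $P$. Taking the closure gives $\mathcal R(P)\subseteq\mathcal C(P)$. ∎

## Appendix E: Analysis of the Scheme for Theorem 2

*Choice of the regular point.* For almost every $A$, its top $r\times r$ block is invertible. With this block fixed, $\hat c$ is an invertible linear function of the other rows of $A$. By Lemma 1 and Fubini's theorem, for almost every $(H,A)$ the point $h$ is regular, and there are $\hat g,\hat\lambda,\hat z$ that make $(H,\hat c,\hat g,\hat\lambda,\hat z)$ regular. There are finitely many relabelings of the users, so this holds for all of them at once.

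*Decoding.* Suppose that Receiver $k\in[m]$ has decoded the sums of slot $t$ correctly. Let $\beta\in[L]^d$ and $F=F_{t,\beta}$. By (1) and (9),
$$\frac{y_k[\beta]}{q}\equiv\sum_{j=1}^KU_j(\eta_{kj}F)-E_1,\qquad 0\le E_1<\frac Kq,$$
where $E_1$ collects the $K$ rounding errors. By (5), the additivity of the $U_j$, and (4),
$$\sum_{j=1}^KU_j(\eta_{kj}F)=U_k(\lambda_kF)+\sum_{l=1}^{K-r}\sum_{j=1}^KU_j(\pi_{lj}\,g_{kl}F)\equiv U_k(\lambda_kF)+E_2,$$
with $|E_2|\le K/q$. By (3) and (10), the statistic (11) is therefore congruent to
$$\frac{w_k[t,\beta]}{Q}+E_1-E_2,\qquad |E_1-E_2|<\frac{2K}{q}=\frac1{4Q}. \tag{13}$$
Rounding returns the correct symbol.

*Error probability and power.* Fix $L$ and $T$, and let
$$Q=\lfloor P^{1/(2D+4)}\rfloor .$$
The noise threshold of Proposition 2 is then at least a positive constant times $Q$, and so tends to infinity with $P$. Call a block *bad* if the noise at a served receiver reaches this threshold in some update slot. Badness depends only on the noise, and is i.i.d. across blocks. Its probability tends to zero as $P\to\infty$. All inputs are at most $\sqrt P$ in absolute value when $P\ge1$.

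*Outer code.* Fix $p\in(0,1/4)$, and take $P$ so large that a block is bad with probability less than $p$. Regard the data of one user in one block as a letter from an alphabet of size $\Omega=Q^{TL^d}$. A Hamming ball of radius $2pB$ in the words of length $B$ has at most $2^B\Omega^{2pB}$ elements. Greedy selection therefore gives a code with at least $2^{-B}\Omega^{(1-2p)B}$ words that corrects any $pB$ errors. By the law of large numbers, the probability of more than $pB$ bad blocks vanishes as $B\to\infty$.

Each served user thus achieves the rate
$$\frac{(1-2p)\,TL^d\log Q-1}{T+1}.$$
As $P\to\infty$, its ratio to $\frac12\log P$ tends to
$$(1-2p)\cdot\frac{T}{T+1}\cdot\frac{L^d}{(L+2)^d+2}. \tag{14}$$
This is arbitrarily close to 1 for small $p$ and large $T$ and $L$, which proves the first claim of Theorem 2. For $m=K$, condition (6) reads $r^2\le K$. For $r>\sqrt K$, the largest $m$ that it allows is $\lfloor r(K-r)/(r-1)\rfloor$. The remaining claims follow, the upper bound on $\gamma$ being Proposition 1.

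*Proof of Corollary 1.* Fix $p$, $T$ and $L$ so that (14) exceeds $1-\epsilon/m$, and run the same scheme on the perturbed channel. In the update slots the noise variance stays bounded, so Proposition 2 applies as before.

In slot 0, the perturbations change $Y_{k,0}$ in (11) and the feedback values used in the $U_j$. They add to (13) a Gaussian term that does not depend on the data, with standard deviation
$$O(NP^{-\alpha/2})=O(Q^\nu P^{-\alpha/2}).$$
Since $Q\le P$, this is $o(1/Q)$ whenever $\alpha>2(\nu+1)$. Call a block bad also if one of these finitely many terms exceeds $1/(4Q)$ in absolute value. The probability of a bad block still tends to zero. In every other block the total error in (13) is below $1/(2Q)$, so decoding is correct. The outer code then gives a prelog of at least $m-\epsilon$. ∎

## References

[1] A. Høst-Madsen and A. Nosratinia, "The multiplexing gain of wireless networks," in *Proc. IEEE Int. Symp. Inf. Theory*, 2005.

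[2] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[3] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[4] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] G. Kramer, "Feedback strategies for white Gaussian interference networks," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[6] C. Suh and D. N. C. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[7] S. Mohajer, R. Tandon, and H. V. Poor, "On the feedback capacity of the fully connected $K$-user interference channel," arXiv:1110.6487.

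[8] V. Ntranos, V. R. Cadambe, B. Nazer, and G. Caire, "Feedback interference alignment: Exact alignment for three users in two time slots," arXiv:1210.0293.

[9] M. Gastpar, A. Lapidoth, Y. Steinberg, and M. Wigger, "Coding schemes and asymptotic capacity of the Gaussian broadcast and interference channels with feedback," arXiv:1003.6082.

[10] E. Ardestanizadeh, P. Minero, and M. Franceschetti, "LQG control approach to Gaussian broadcast channels with feedback," arXiv:1102.3214.

[11] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[12] G. Dueck, "Partial feedback for two-way and broadcast channels," *Information and Control*, vol. 46, 1980.

[13] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[14] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

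[15] I. Shomorony and A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[16] D. I. Bernstein, G. Blekherman, and R. Sinn, "Typical and generic ranks in matrix completion," *Linear Algebra Appl.*, vol. 585, 2020.

[17] D. Y. Kleinbock and G. A. Margulis, "Flows on homogeneous spaces and Diophantine approximation on manifolds," *Ann. of Math.*, vol. 148, 1998.

[18] W. Banaszczyk, "New bounds in some transference theorems in the geometry of numbers," *Math. Ann.*, vol. 296, 1993.

[19] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.
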